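\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\def\hX{\hat{X}}
\def\hT{\hat{T}}
\def\hmu{\hat{\mu}}
\def\htau{\hat{\tau}}
\def\hf{\hat{f}}
\def\F{\mathcal{F}}
\def\hF{\hat{\mathcal{F}}}
\def\e{\varepsilon}
\def\U{{U_r(z)}}
\def\RR{\mathbb{R}}
\def\1{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}

\begin{document}
\title{Return Time Statistics via Coboundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bruin, Saussol, Troubetzkoy and
Vaienti that an ergodic system inherits the return time statistics of a first
return map. A telescoping sum shows that the two normalized return times to
any set of small measure are close in $L^1$. The proof uses no ergodic
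theorem, no density theorem and no hitting times.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Inducing is a standard way of finding the law of \emph{return times} to small
sets in non-uniformly hyperbolic dynamics. Let $T$ be an ergodic measure
preserving map of a probability space $(X,\mu)$, and let $\hT$ be the first
return map to a set $\hX$ of positive measure, with normalized invariant
measure $\hmu$. A point of a set $U\subset\hX$ then has two return times to
$U$: the time $\tau_U$ counted with $T$ and the time $\htau_U$ counted with
$\hT$. As $\mu(U)\to0$ one may ask:
\begin{enumerate}
\item Do $\mu(U)\tau_U$ and $\hmu(U)\htau_U$ have the same limit laws?
\item Are they close to each other as functions on $U$?
\end{enumerate}
Birkhoff's theorem suggests that both answers are positive, since long typical
orbits spend a fraction $\mu(\hX)$ of their time in $\hX$. The difficulty is
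that the starting point is conditioned to lie in $U$, and the small set where
the ergodic averages converge slowly may contain all of $U$. We know of two
approaches to this difficulty.

The first is that of Bruin, Saussol, Troubetzkoy and
Vaienti~\cite[Theorem~2.1]{bstv}, who discovered the result for balls
shrinking to a typical point of a Riemannian manifold. They apply Birkhoff's
and Kac's theorems to the induced system and select a large set on which the
averages converge uniformly. The Lebesgue Density Theorem shows that this set
fills most of a typical small ball, and short returns are estimated
separately.

The second approach goes through \emph{hitting times}, whose laws are taken
with respect to a fixed measure. Haydn~\cite{hay} and Haydn, Winterberg and
Zweim\"uller~\cite{hwz} used it to answer the first question for arbitrary
sets of small measure. The hitting times of the two systems are compared by
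Birkhoff's theorem. One must then show that their limit law is unaffected when
$\hmu$ is replaced by $\mu$ (see~\cite{z07} for the general principle).
Finally, the theorem of Haydn, Lacroix and Vaienti~\cite{hlv}, which relates
hitting and return laws, is applied to each of the two systems. This method has
been extended to point processes~\cite{fftv} and to targets outside
$\hX$~\cite{z19,bf}. Closest to our point of view is the proof
of~\cite[Theorem~11.1]{z22}, where Zweim\"uller compares the two hitting time
processes in probability and not only in law.

In this paper we answer the second question directly, and the first follows by
Markov's inequality. The difference of the normalized return times is a
multiple of the sum of one fixed function of mean zero along an excursion from
$U$. This function is a bounded coboundary plus an error which is small in
$L^1(\mu)$. The coboundary telescopes, whatever the length of the excursion.
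The contribution of the error is bounded by Kac's inequality, whatever the set
$U$. Thus there is no exceptional set to avoid, and short returns need no
separate treatment.

Both ingredients are classical. Approximation by coboundaries is the device of
F.~Riesz's proof of the mean ergodic theorem (see~\cite{pet}), and the
inequality is the easy half of the functional form of Kac's
formula~\cite{kac}. Our contribution is to combine them in this problem. We
include their proofs, so that Poincar\'e recurrence is the only result of
ergodic theory on which the argument depends. The proof is in
Section~\ref{inducing}. Section~\ref{uniform} is a complement, showing that
under the hypotheses of~\cite{bstv} the convergence is always uniform.

\section{Inducing and coboundaries: the abstract theorem}\label{inducing}

Let $X$ be a smooth Riemannian manifold and $\mu$ a Borel probability measure,
invariant and ergodic under a measurable map $T$ which need not be invertible.
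If $\mu(U)>0$ we write $\mu_U=\mu(\,\cdot\cap U)/\mu(U)$ and
$\tau_U(x)=\inf\{n\ge1:T^nx\in U\}$. By Poincar\'e recurrence, $\tau_U$ is
finite a.e.\ on $U$. Fix an open set $\hX$ of positive measure, let
$\hT=T^{\tau_{\hX}}$ be its first return map and let $\hmu=\mu_{\hX}$. For
$U\subset\hX$ let $\htau_U$ be the return time to $U$ under $\hT$. Since
$\hmu_U=\mu_U$, the two return time distributions are
\[
\F_U(t)\eqdef\mu_U\big(\mu(U)\tau_U>t\big),\qquad
\hF_U(t)\eqdef\mu_U\big(\hmu(U)\htau_U>t\big).
\]
Let $\U$ be the ball with center $z$ and radius $r$. As in~\cite{bstv}, the
induced system is said to have \emph{return time statistics} $\hf$ if for
$\hmu$-a.e.\ $z\in\hX$
\begin{equation}\label{hyp}
\e_z(r)\eqdef\sup_{t\ge0}\big|\hF_\U(t)-\hf(t)\big|\longrightarrow0
\qquad\text{as } r\to0.
\end{equation}
Here $z$ is understood to lie in the support of $\mu$. The function $\hf$ is
then non-increasing with values in $[0,1]$, and $\hf(0)=1$. We put $\hf(t)=1$
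for $t<0$, so that the supremum in~\eqref{hyp} may be taken over all
$t\in\RR$.

\begin{theorem}[Bruin, Saussol, Troubetzkoy and Vaienti]\label{main}
Suppose that $(\hT,\hX,\hmu)$ has return time statistics $\hf$, and let $N$ be
the at most countable set of discontinuities of $\hf$. Then for every
$z\in\hX$ satisfying~\eqref{hyp}, hence for $\mu$-a.e.\ $z\in\hX$,
\[
\lim_{r\to0}\F_\U(t)=\hf(t)\qquad\text{for all } t\notin N.
\]
If $\hf$ is continuous, the convergence is uniform in $t$.
\end{theorem}

\underline{Remark:} In~\cite{bstv} the limit is called $f$, and it agrees with
$\hf$ off $N$. Continuity of $\hf$ at $0$ is listed there as a hypothesis; we
do not use it. The statement there can also be read as asserting uniformity in
$t\notin N$ for discontinuous $\hf$. Theorem~\ref{unif} covers that reading.

\smallskip
We first recall the two classical facts. For a function $\phi$ on $X$, its sum
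along the excursion from $U$ is
\[
S_U\phi(x)\eqdef\sum_{0\le j<\tau_U(x)}\phi(T^jx),\qquad x\in U.
\]

\begin{lemma}\label{classical}
{\rm (a)} If $\phi\ge0$ is measurable, then
$\int_U S_U\phi\,d\mu\le\int_X\phi\,d\mu$.

{\rm (b)} Every real $g\in L^2(\mu)$ of mean zero is a limit in $L^2(\mu)$,
hence in $L^1(\mu)$, of functions $h-h\circ T$ with $h$ bounded.
\end{lemma}

\begin{proof}
(a) Let $E_j=U\cap\{\tau_U>j\}$. The sets $T^{-(n-j)}E_j$, $0\le j\le n$, are
disjoint, because on the $j$-th one the last visit to $U$ up to time $n$
occurs at time $n-j$. By invariance of $\mu$,
\[
\sum_{j=0}^n\int_{E_j}\phi\circ T^j\,d\mu
=\sum_{j=0}^n\int_{T^{-(n-j)}E_j}\phi\circ T^n\,d\mu
\le\int_X\phi\,d\mu .
\]
As $n\to\infty$ the left side increases to $\int_US_U\phi\,d\mu$.

(b) Let $u\in L^2(\mu)$ be orthogonal to $h-h\circ T$ for all bounded $h$, and
so by density for all $h\in L^2(\mu)$. Then
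$\|u-u\circ T\|_2^2=2\langle u,u-u\circ T\rangle=0$. By ergodicity $u$ is
constant, so $u\perp g$. Hence $g$ lies in the closure of the linear space
$\{h-h\circ T: h\text{ bounded}\}$.
\end{proof}

The main step is the following comparison.

\begin{proposition}\label{key}
For measurable sets $U\subset\hX$ of positive measure,
\[
\Delta(U)\eqdef\int_U\big|\hmu(U)\htau_U-\mu(U)\tau_U\big|\,d\mu_U
\longrightarrow0\qquad\text{as }\mu(U)\to0 .
\]
\end{proposition}

\begin{proof}
Let $g=\1_{\hX}/\mu(\hX)-1$, a bounded function of mean zero. For a.e.\
$x\in U$, exactly $\htau_U(x)$ of the points $x,Tx,\dots,T^{\tau_U(x)-1}x$ lie
in $\hX$. Therefore
\[
S_Ug=\frac{\htau_U}{\mu(\hX)}-\tau_U
\qquad\text{and}\qquad
\Delta(U)=\int_U|S_Ug|\,d\mu .
\]
Given $\e>0$, use Lemma~\ref{classical}(b) to write $g=h-h\circ T+\phi$ with
$h$ bounded and $\|\phi\|_1<\e$. The sum $S_U(h-h\circ T)$ telescopes, so
$|S_Ug|\le2\sup|h|+S_U|\phi|$. Integrating over $U$ and using
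Lemma~\ref{classical}(a), we get
\begin{equation}\label{bound}
\Delta(U)\le2\mu(U)\sup|h|+\|\phi\|_1 .
\end{equation}
Since $h$ and $\phi$ do not depend on $U$, the right side is less than $\e$
once $\mu(U)$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r$ be so small that $U=\U\subset\hX$, and put $s=\sqrt{\Delta(U)}$. We
claim that $s\to0$ as $r\to0$. If $\mu(\{z\})=0$, this follows from
Proposition~\ref{key}. Otherwise $z$ is periodic by recurrence, and $\mu$ is
equidistributed on its orbit by ergodicity. For small $r$ the ball contains no
other point of this orbit, so both normalized return times equal $1$ at $z$,
and $s=0$.

By Markov's inequality, $|\hmu(U)\htau_U-\mu(U)\tau_U|\le s$ outside a set of
$\mu_U$-measure at most $s$. Hence for all $t\in\RR$
\begin{equation}\label{levy}
\hF_U(t+s)-s\le\F_U(t)\le\hF_U(t-s)+s .
\end{equation}
By~\eqref{hyp} and the monotonicity of $\hf$,
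\[
\big|\F_U(t)-\hf(t)\big|\le\hf(t-s)-\hf(t+s)+s+\e_z(r).
\]
The right side tends to $0$ for $t\notin N$. If $\hf$ is continuous it does so
uniformly in $t$, because a bounded monotone continuous function on $\RR$ is
uniformly continuous.
\end{proof}

\underline{Remark 1:} Proposition~\ref{key} and inequality~\eqref{levy} use no
topology, and~\eqref{levy} remains true when $\F_U$ and $\hF_U$ are exchanged.
So on any probability space, for any measurable $\hX$ and any
$U_n\subset\hX$ with $0<\mu(U_n)\to0$, if one of the two normalized return
times converges in law then so does the other, to the same limit. This is the
return time theorem of~\cite{hay,hwz}.

\smallskip
\underline{Remark 2:} The maps $T$ and $\hT$ have the same first return map to
$U$, and it preserves $\mu_U$. The normalized times of the $k$-th return to
$U$ therefore differ by at most $k\Delta(U)$ in $L^1(\mu_U)$. Hence the joint
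limit laws of successive return times also coincide.

\smallskip
\underline{Remark 3:} The choice
$h=\sum_{j=0}^{n-1}(1-\frac{j+1}{n})\,g\circ T^j$ gives
$\phi=\frac1n\sum_{j=0}^{n-1}g\circ T^j$ and $2\sup|h|\le n/\mu(\hX)$.
Then~\eqref{bound} becomes the explicit estimate
\[
\Delta(U)\le n\,\hmu(U)+\Big\|\frac1n\sum_{j=0}^{n-1}g\circ T^j\Big\|_1
\qquad\text{for all } n\ge1 .
\]

\section{Uniform convergence around balls}\label{uniform}

This section is not needed for Theorem~\ref{main}. We show that, unless $\mu$
sits on a periodic orbit, hypothesis~\eqref{hyp} already rules out jumps of
$\hf$. Only here do we use that $X$ is a manifold (as usual, second countable
and without boundary) and not just a metric space.

\begin{theorem}\label{unif}
Suppose that $(\hT,\hX,\hmu)$ has return time statistics $\hf$. If $\mu$ has
no atoms, then $\hf$ is continuous. In all cases, for $\mu$-a.e.\ $z\in\hX$,
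\[
\sup_{t\ge0}\big|\F_\U(t)-\hf(t)\big|\longrightarrow0\qquad\text{as }r\to0 .
\]
\end{theorem}

\begin{proof}
If $\mu$ has an atom, we saw above that it is carried by a periodic orbit and
that $\F_\U=\hF_\U$ for $z\in\hX$ on this orbit and $r$ small. The claim is
then~\eqref{hyp}. Assume now that $\mu$ has no atoms. By Theorem~\ref{main} it
suffices to prove that $\hf$ is continuous.

Suppose that $\hf$ jumps at $t_0$, and let $z\in\hX$ satisfy~\eqref{hyp}.
Choose $r_z>0$ so that, for $r\le r_z$, we have $\U\subset\hX$ and $2\e_z(r)$
is smaller than the jump. Then $\hF_\U$ also jumps at $t_0$. Return times are
positive integers, so
\[
\hmu(\U)\in\{t_0,\ t_0/2,\ t_0/3,\dots\}\qquad\text{for all }0<r\le r_z .
\]
The positive monotone function $r\mapsto\mu(\U)$ thus takes finitely many
values on each compact subinterval of $(0,r_z]$. It follows that the
restriction of $\mu$ to $U_{r_z}(z)$ is carried by countably many spheres of
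positive radius centered at $z$.

This cannot hold for almost every $z\in\hX$. Among the smooth embedded
submanifolds of $\hX$ of positive measure, of which $\hX$ is one, choose $M$
of least dimension $k$. As there are no atoms, $k\ge1$. Pick $z\in M$ which
satisfies~\eqref{hyp} and lies in the support of $\mu|_M$. The squared
distance $d(z,\cdot)^2$ is smooth near $z$, and its restriction to $M$ has a
nondegenerate minimum at $z$. So $z$ has an open neighborhood
$W\subset U_{r_z}(z)$ in $M$ on which this restriction is smooth and has no
other critical point. Every sphere of positive radius centered at $z$ then
meets $W$ in a possibly empty submanifold of dimension $k-1$, which has
measure zero by the choice of $k$. Hence $\mu(W)=0$, contradicting the choice
of $z$.
\end{proof}

\end{document}
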